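\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dint}{\mathrm{d}}

\begin{document}

\title{An Elementary Proof of the Risk Bound for Oblique \\ Randomized Decision Trees and Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This work gives a short proof of O'Reilly's bound on the quadratic risk of random tessellation trees and forests under a multi-index model. The original argument passes through the typical cell of a stationary tessellation, mixed volumes, a reverse Alexandrov--Fenchel inequality and McMullen's inequality. We replace all of these by a count of the regions of a finite hyperplane arrangement and the triangle inequality. The bound is obtained for every directional distribution, under the original hypotheses and with smaller constants. We also revisit its closed form for oblique Mondrian forests. A planar example shows that this closed form, as originally stated, lacks a bias term. We prove a corrected version, which gives the minimax rate in the dimension of the relevant feature subspace under the original sufficient condition.
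\end{abstract}

\section{Introduction}

A random forest \cite{Breiman} predicts a label by averaging the training labels in the cell of a random partition that contains the input, and then averaging over many partitions. Sharp guarantees are known when the partitions come from the Mondrian process \cite{RoyTeh}, for which Mourtada, Ga\"iffas and Scornet \cite{MGS} proved minimax rates. Mondrian cuts are parallel to the axes. The stable under iteration (STIT) processes of Nagel and Weiss \cite{NW} allow any distribution of cut directions, and O'Reilly and Tran \cite{OT} extended the minimax rates to the resulting \emph{random tessellation forests}.

O'Reilly \cite{OReilly} then identified a benefit of oblique cuts. If the regression function depends only on the projection of the input onto an $s$-dimensional subspace $S \subseteq \RR^d$, then a forest whose cut normals concentrate near $S$ has the variance of an $s$-dimensional estimator. The theorem that makes this precise is the risk bound \cite[Theorem 6]{OReilly}. Its proof relies on a good deal of stochastic and convex geometry. The mean number of leaves is written in terms of mixed volumes of the typical cell \cite[Lemma 4]{OT}. That cell has the law of the typical cell of a Poisson hyperplane tessellation \cite{ST}, whose mean intrinsic volumes are given by \cite[Theorem 10.3.3]{SW}. The contributions of $S$ and $S^{\perp}$ are then separated by the reverse Alexandrov--Fenchel inequality of B\"or\"oczky and Hug \cite{BH}, and estimated by an inequality of McMullen \cite{McMullen}. We know of no other proof.

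Our main contribution is a proof that needs none of these results (see Theorem \ref{t:main}). A prediction involves only one cell of each tree, so the risk does not change if we cut the input domain by a Poisson number of independent \emph{whole} hyperplanes. These create at most as many regions as there are subfamilies with a common point in the domain. The probability that $k$ of them have such a point is proportional to the mean volume of the parallelepiped spanned by their normals. Finally, at most $s$ independent edges of a parallelepiped can lie in $S$, so each further edge costs a factor equal to the mean distance from a normal to $S$.

The separate ingredients are known. The equality in law of the STIT and Poisson zero cells goes back to \cite{NW}; see also \cite{MN}, and \cite[Theorem 1]{ST} for the related identity of cell intensity measures. The closest statistical work is \cite{OT}, where STIT and Poisson hyperplane forests are shown to obey the same rates by way of their common typical cell. More recently, \cite{BOR, CO} have studied partition estimators through the Poisson zero cell. The induction we use to count regions is the classical one of Schl\"afli (see \cite{Cover, Zaslavsky}), and its use for random hyperplanes in a convex body is also classical (see \cite{Schneider82}). The treatment of zonoids through random exterior products follows \cite{Vitale, BBLM}, and the estimate for a fixed partition is the textbook one \cite[Chapter 4]{GKKW}. What we add is the observation that these facts suffice, provided one passes to the arrangement first and decomposes the normal vectors instead of a convex body.

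We next specialize to oblique Mondrian forests, which have finitely many cut directions. The closed form stated for them in \cite[Theorem 7]{OReilly} does not hold for all the matrices it allows (see Proposition \ref{p:lower}). We prove it with one additional bias term (see Theorem \ref{t:oblique}). This term is harmless in the regime where \cite{OReilly} obtains the $s$-dimensional minimax rate (see Corollary \ref{c:rates}). The results of \cite{OReilly} for smoother regression functions and its lower bound for axis-aligned trees rest on separate arguments, and we do not reprove them.

\subsection{Outline}

Section \ref{sec:background} defines the tessellations, and Section \ref{sec:setting} states the main theorem. Sections \ref{sec:oblique} and \ref{sec:lower} give upper and lower bounds for oblique Mondrian forests. After concluding remarks in Section \ref{sec:conclusion}, all proofs appear in Section \ref{sec:proofs}. The whole proof of the main theorem is Section \ref{sec:mainproof}.

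\section{Background}\label{sec:background}

We write $B^k$ for the Euclidean unit ball of $\RR^k$ and $\kappa_k$ for its volume, with $\kappa_0 = 1$. The diameter of a set $K$ is $\mathrm{D}(K)$, and $P_S$ is the orthogonal projection onto a subspace $S$. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices, and $a \vee b := \max\{a,b\}$.

\subsection{STIT and Poisson Hyperplane Tessellations}

A \emph{directional distribution} is an even probability measure $\phi$ on $\mathbb{S}^{d-1}$ whose support spans $\RR^d$. Let $H(u,t) := \{x : \langle x,u\rangle = t\}$, and let $\Lambda$ be the image of the measure $\dint\phi(u)\,\dint t$ under $(u,t) \mapsto H(u,t)$. Denote by $[C]$ the set of hyperplanes that meet $C$.

The \emph{STIT process} in a polytope $W$ starts from the single cell $W$. Each cell $C$, independently of the others, waits an exponential time of rate $\Lambda([C])$ and is then cut in two by a hyperplane with law $\Lambda(\,\cdot \cap [C])/\Lambda([C])$. The process is stopped at the \emph{lifetime} $\lambda > 0$. The outcome is distributed as the restriction to $W$ of a stationary tessellation of $\RR^d$, the STIT tessellation \cite{NW}. Its cell containing $x$ is denoted by $Z_x^{\lambda}$, and $Z_0 := Z_0^1$ is the \emph{zero cell}.

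The \emph{Poisson hyperplane tessellation} with the same parameters is formed by cutting $\RR^d$ along all hyperplanes of a Poisson process with intensity measure $\lambda\Lambda$. In either model a fixed point almost surely lies on no cut, so the assignment of boundary points to cells will not matter.

\subsection{Exterior Products and the Associated Zonoid}

For a matrix $V$ with columns $v_1, \ldots, v_k \in \RR^d$, the exterior product $v_1 \wedge \cdots \wedge v_k$ is the vector of all $k \times k$ minors of $V$. It is linear in each $v_i$ and vanishes if the $v_i$ are linearly dependent. Its norm $\sqrt{\det V^TV}$ is the volume of the parallelepiped they span, and also the product of the semiaxes of the ellipsoid $V^TB^d \subset \RR^k$. Thus
\begin{align}\label{e:wedge}
\|v_1 \wedge \cdots \wedge v_k\| \leq \prod_{i=1}^k \|v_i\|, \qquad \mathrm{vol}_k(V^TB^d) = \kappa_k \|v_1 \wedge \cdots \wedge v_k\|.
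\end{align}

Let $U_1, U_2, \ldots$ be i.i.d.\ with law $\phi$. The \emph{normalized associated zonoid} $\Pi$ is the convex body with support function $v \mapsto \frac12\EE|\langle v, U_1\rangle|$. For an orthogonal projection $P$, the zonoid $P\Pi$ has support function $v \mapsto \frac12\EE|\langle v, PU_1\rangle|$, and the standard formula for its intrinsic volumes \cite[Section 5.3]{SchneiderBook} reads
\begin{align}\label{e:zonoid}
V_k(P\Pi) = \frac{1}{k!}\,\EE\|PU_1 \wedge \cdots \wedge PU_k\|, \qquad V_0(P\Pi) = 1.
\end{align}
This formula serves only to put our bound in the notation of \cite{OReilly}. We use no other property of intrinsic volumes, so the reader may take \eqref{e:zonoid} as a definition.

\section{Regression Setting and Random Tessellation Forests}\label{sec:setting}

Let $(X,Y), (X_1,Y_1), \ldots, (X_n,Y_n)$ be i.i.d.\ in $\RR^d \times \RR$, with $\EE[Y \mid X] = f(X)$ and $\mathrm{Var}(Y \mid X) = \sigma^2 < \infty$. The law $\mu$ of $X$ is any probability measure on $B^d$, and $\|f\|_{\infty}$ is the supremum of $|f|$ on $B^d$. We assume that $f$ is a H\"older \emph{ridge function}: for a subspace $S$ of dimension $1 \leq s \leq d$ and constants $L > 0$ and $\beta \in (0,1]$,
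\begin{align}\label{e:ridge}
|f(x) - f(z)| \leq L\|P_S(x-z)\|^{\beta} \quad \text{for all } x, z.
\end{align}
In the notation of \cite{OReilly}, $f = \tilde g \circ P_S$ with $\tilde g \in \mathcal{C}^{0,\beta}(L)$.

Given a partition, the \emph{tree estimator} at $x$ is the average of those $Y_i$ for which $X_i$ lies in the cell of $x$, and is zero if there are none. The \emph{random tessellation forest} $\hat f_n$ is the mean of $M$ tree estimators, built on STIT tessellations with parameters $(\lambda, \phi)$ that are independent of each other, of the data and of $X$. Its risk is $\EE[(\hat f_n(X) - f(X))^2]$, where the expectation covers all of this randomness.

\subsection{Risk Bound for Ridge Functions}

\begin{theorem}\label{t:main}
Assume $\mathrm{supp}(\mu) \subseteq B^d$ and \eqref{e:ridge}. For every directional distribution, lifetime $\lambda > 0$ and number of trees $M \geq 1$,
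\begin{align*}
\EE[(\hat f_n(X) - f(X))^2] &\leq \frac{L^2\,\EE[\mathrm{D}(P_SZ_0)^{2\beta}]}{2\lambda^{2\beta}} \\
&\hspace{-2cm} + \frac{2\|f\|_{\infty}^2 + 2\sigma^2}{n}\left(2\sum_{k=1}^d \lambda^k\kappa_k V_1(P_{S^{\perp}}\Pi)^{1 \vee (k-s)} + \sum_{k=0}^s \lambda^k\kappa_k V_k(P_S\Pi)\right).
\end{align*}
\end{theorem}

This implies \cite[Theorem 6]{OReilly}, which is the same inequality with the first term doubled, with $5\|f\|_{\infty}^2$ in place of $2\|f\|_{\infty}^2$, and with $2s$ in place of $2$ before the first sum. The first term bounds the bias and the second the variance. By \eqref{e:zonoid}, $V_1(P_{S^{\perp}}\Pi) = \EE\|P_{S^{\perp}}U_1\|$ is the mean distance from a cut normal to $S$. When it is $O(1/\lambda)$ and $\lambda \geq 1$, the variance is $O(\lambda^s/n)$.

\section{Convergence Rates for Oblique Mondrian Trees and Forests}\label{sec:oblique}

Let $A \in \RR^{d \times m}$ have rank $d$ and nonzero columns $a_1, \ldots, a_m$, scaled so that $\|A\|_{2,1} := \sum_i \|a_i\| = 1$. An \emph{oblique Mondrian forest} is a random tessellation forest with directional distribution
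\[
\phi_A = \sum_{i=1}^m \frac{\|a_i\|}{2}\left(\delta_{a_i/\|a_i\|} + \delta_{-a_i/\|a_i\|}\right).
\]
Write $\sigma_k(\cdot)$ for the $k$-th largest singular value and $(\cdot)^+$ for the Moore--Penrose pseudoinverse. The range of $P_SA$ is $S$, so $P_SA(P_SA)^+ = P_S$ and $\|(P_SA)^+\| = 1/\sigma_s(P_SA)$. We define the \emph{tilt} of $A$ relative to $S$ by
\begin{align}\label{e:tilt}
\tau := \|A(P_SA)^+ - P_S\| = \|P_{S^{\perp}}A(P_SA)^+\| \leq \frac{\|P_{S^{\perp}}A\|_{2,1}}{\sigma_s(P_SA)}.
\end{align}
It vanishes, for instance, when each column of $A$ lies in $S$ or in $S^{\perp}$.

\begin{theorem}\label{t:oblique}
In the setting of Theorem \ref{t:main} with directional distribution $\phi_A$,
\begin{align*}
\EE[(\hat f_n(X) - f(X))^2] &\leq 2L^2\left(\frac{\sqrt m}{\lambda\sigma_s(P_SA)} + \tau\min\left\{1, \frac{\sqrt m}{\lambda\sigma_d(A)}\right\}\right)^{2\beta} \\
&\hspace{-1cm} + \frac{2\|f\|_{\infty}^2 + 2\sigma^2}{n}\left(2\sum_{k=1}^d \lambda^k\kappa_k\|P_{S^{\perp}}A\|_{2,1}^{1 \vee (k-s)} + \sum_{k=0}^s \frac{\lambda^k\kappa_k}{k!}\right).
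\end{align*}
\end{theorem}

\begin{rem}
Theorem 7 of \cite{OReilly} concerns $m = d$ and has the bias term $9L^2d^{2\beta}/(\lambda\sigma_s(P_SA))^{2\beta}$. Theorem \ref{t:oblique} implies that inequality, with its stated constants, whenever
\[
\tau = 0, \qquad \text{or} \qquad \lambda\|P_{S^{\perp}}A\|_{2,1} \leq d, \qquad \text{or} \qquad \|P_{S^{\perp}}A\|_{2,1} \leq \sqrt d\,\sigma_d(A).
\]
Indeed, in each case \eqref{e:tilt} bounds the first parenthesis by $2d/(\lambda\sigma_s(P_SA))$, and $2 \cdot 4^{\beta} < 9$. Some condition is needed, as Section \ref{sec:lower} shows. The proof of \cite[Lemma 20]{OReilly} uses the identity $A^{-1}P_S = (P_SA)^+$, which holds exactly when $\tau = 0$.
\end{rem}

We now let the matrix depend on $n$, with $d$ and $m$ fixed. Implicit constants may depend on $d$, $m$, $\beta$, $\|f\|_{\infty}$, $\sigma$ and the constants in the hypotheses.

\begin{corollary}\label{c:rates}
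In the setting of Theorem \ref{t:oblique}, let $\hat f_n$ have lifetime $\lambda_n$ and matrix $A_n$, where $\sigma_s(P_SA_n) \geq c > 0$ and $\|P_{S^{\perp}}A_n\|_{2,1} \leq \ee_n = o(1)$. Put $r_n := (L^2n)^{-1/(s+2\beta)}$.
\begin{itemize}
\item[(i)] If $\ee_n \lesssim r_n$, then $\lambda_n \asymp 1/r_n$ gives
\[\EE[(\hat f_n(X) - f(X))^2] \lesssim L^{\frac{2s}{s+2\beta}}n^{-\frac{2\beta}{s+2\beta}}.\]
\item[(ii)] If $\ee_n \gtrsim r_n$ and $\sigma_d(A_n) \gtrsim \ee_n$, then $\lambda_n \asymp (L^2n\ee_n^{s-d})^{1/(d+2\beta)}$ gives
\[\EE[(\hat f_n(X) - f(X))^2] \lesssim L^{\frac{2d}{d+2\beta}}n^{-\frac{2\beta}{d+2\beta}}\ee_n^{\frac{2\beta(d-s)}{d+2\beta}}.\]
\end{itemize}
\end{corollary}

These are the two rates of \cite[Corollary 8]{OReilly}. Part (i) is the minimax rate on $\RR^s$ and has no added hypothesis. Part (ii) adds the condition on $\sigma_d(A_n)$, which cannot be dropped.

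\begin{rem}
The added condition can be enforced without knowing $S$. Replace $A_n$ by the $d \times (m+d)$ matrix $A_n' = [A_n,\ \ee_nI_d]/(1 + d\ee_n)$, which makes an occasional axis-aligned cut. Then $\|A_n'\|_{2,1} = 1$ and
\[
\sigma_s(P_SA_n') \geq \frac{c}{1+d\ee_n}, \qquad \|P_{S^{\perp}}A_n'\|_{2,1} \leq (d+1)\ee_n, \qquad \sigma_d(A_n') \geq \frac{\ee_n}{1+d\ee_n}.
\]
\end{rem}

\section{Necessity of the Tilt Term}\label{sec:lower}

If nearly all cuts are parallel, the cells are long strips. Making the strips thinner does not help with a function that varies along them.

\begin{prop}\label{p:lower}
Let $X$ be uniform on $B^2$ and let $f(x) = \langle e_1, x\rangle$ on $B^2$, so that $S = \RR e_1$ and $L = \beta = 1$. For $\theta \in (0,\pi/2)$ and $\eta \in (0,1)$, let $A$ have columns $(1-\eta)u$ and $\eta w$, where $u = (\cos\theta, \sin\theta)$ and $w = (-\sin\theta, \cos\theta)$. For every $n$, the oblique Mondrian forest with $M$ trees and lifetime $\lambda$ satisfies
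\[
\EE[(\hat f_n(X) - f(X))^2] \geq \tfrac14 e^{-2M\lambda\eta}\sin^2\theta.
\]
\end{prop}

Here $\tau \to \tan\theta$ as $\eta \to 0$, so a bias of order $\tau^2$ does occur. Also $\sigma_1(P_SA) \geq (1-\eta)\cos\theta$ and $\|P_{S^{\perp}}A\|_{2,1} \leq \theta + \eta$. Now fix $M$ and take $\theta = n^{-1/6}$, $\eta = 1/n$ and $\lambda = n^{7/24}$. Theorem 7 and Corollary 8 of \cite{OReilly} would both give a risk of $O(n^{-7/12})$, whereas the risk is at least a constant times $n^{-1/3}$. Since $f$ is linear and the columns of $A$ are orthogonal, the same example shows that the bound for smoother functions in \cite[Theorem 9]{OReilly} also needs a correction.

\section{Conclusion}\label{sec:conclusion}

The risk bound for ridge functions follows from counting the intersections of finitely many independent hyperplanes. The dimension $s$ enters at a single point: the exterior product of more than $s$ vectors in $S$ is zero. Concentrating the cut normals near $S$ therefore controls the variance. It also lengthens the cells, and the bias then depends on how well their long directions align with $S^{\perp}$. A natural next question is how small the tilt must be for a forest to reach the faster $s$-dimensional rates for smoother functions.

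\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{t:main}}\label{sec:mainproof}

The first lemma removes the tree structure.

\begin{lemma}\label{l:poisson}
The cell containing a fixed point $x$ has the same law in the STIT and Poisson hyperplane tessellations, namely that of $x + \lambda^{-1}Z_0$. The forests built from the two models have the same risk.
\end{lemma}

\begin{proof}
Let hyperplanes arrive over time $r \geq 0$ as a Poisson process with intensity $\dint r\,\Lambda(\dint H)$. Those present at time $\lambda$ form the Poisson hyperplane tessellation. Follow the cell of $x$ within a polytope $W$ that has $x$ in its interior. While this cell equals $C$, hyperplanes that miss $C$ leave it unchanged. The first one that meets $C$ arrives after an exponential time of rate $\Lambda([C])$, has law $\Lambda(\,\cdot \cap [C])/\Lambda([C])$, and replaces $C$ by the piece containing $x$. The cell of $x$ in the STIT process follows the same rule. The rates are at most $\Lambda([W]) < \infty$, so these two jump processes have the same law. Now let $W$ increase to $\RR^d$. The scaling holds because $H \mapsto x + \lambda^{-1}H$ carries $\Lambda$ to $\lambda\Lambda$.

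The prediction $\hat f_n(x)$ is a function of the data and of the $M$ independent cells containing $x$. Hence $\EE[(\hat f_n(x) - f(x))^2]$ is the same in both models, and we integrate over $x$ with respect to $\mu$.
\end{proof}

From now on all tessellations are Poisson hyperplane tessellations. Let $N$ be the number of cells that meet $B^d$.

\begin{lemma}\label{l:count}
With $\ee := \EE\|P_{S^{\perp}}U_1\| = V_1(P_{S^{\perp}}\Pi)$,
\[
\EE[N] \leq 2\sum_{k=1}^d \lambda^k\kappa_k\,\ee^{1 \vee (k-s)} + \sum_{k=0}^s \lambda^k\kappa_k V_k(P_S\Pi).
\]
\end{lemma}

\begin{proof}
Given hyperplanes $H_i = H(u_i,t_i)$ and a convex set $W$, let $N_j(W)$ be the number of distinct patterns $(1_{\{\langle x,u_i\rangle > t_i\}})_{i \leq j}$ with $x \in W$. The points of $W$ with a given pattern of length $j-1$ form a convex set. If the pattern extends in two ways, that set meets $H_j$. Therefore $N_j(W) \leq N_{j-1}(W) + N_{j-1}(W \cap H_j)$. Since $N_0(W) = 1_{\{W \neq \emptyset\}}$, induction on $j$ gives
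\begin{align}\label{e:regions}
N_j(W) \leq \#\Big\{I \subseteq \{1, \ldots, j\} : W \cap \bigcap_{i \in I} H_i \neq \emptyset\Big\}.
\end{align}

The Poisson hyperplanes that meet $B^d$ can be written as $H(U_i,T_i)$, $i \leq J$, where $J$ is Poisson with mean $2\lambda$, the $U_i$ have law $\phi$, the $T_i$ are uniform on $[-1,1]$, and all are independent. The hyperplanes $H(U_i,T_i)$, $i \leq k$, have a common point in $B^d$ exactly when $(T_1, \ldots, T_k)$ lies in the ellipsoid
\[
\{(\langle x,U_1\rangle, \ldots, \langle x,U_k\rangle) : x \in B^d\} \subseteq [-1,1]^k.
\]
By \eqref{e:wedge}, this has probability $2^{-k}\kappa_k\EE\|U_1 \wedge \cdots \wedge U_k\|$, which is zero for $k > d$. As $N = N_J(B^d)$ almost surely and $\EE\binom{J}{k} = (2\lambda)^k/k!$, taking expectations in \eqref{e:regions} gives
\begin{align}\label{e:mean}
\EE[N] \leq 1 + \sum_{k=1}^d \frac{\lambda^k\kappa_k}{k!}\,\EE\|U_1 \wedge \cdots \wedge U_k\|.
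\end{align}

Write $U_i = P_SU_i + P_{S^{\perp}}U_i$ and expand the exterior product into $2^k$ terms. The term with all factors in $S$ has mean norm $k!\,V_k(P_S\Pi)$ by \eqref{e:zonoid}, and it vanishes if $k > s$. Every other nonzero term has at most $s$ factors in $S$, and hence at least $1 \vee (k-s)$ factors in $S^{\perp}$. Its factors are independent and have norm at most one, so by \eqref{e:wedge} its mean norm is at most $\ee^{1 \vee (k-s)}$. The triangle inequality and $2^k/k! \leq 2$ give
\[
\frac{1}{k!}\,\EE\|U_1 \wedge \cdots \wedge U_k\| \leq V_k(P_S\Pi)1_{\{k \leq s\}} + 2\ee^{1 \vee (k-s)}.
\]
Inserting this in \eqref{e:mean} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Jensen's inequality we may take $M = 1$. Condition on the tessellation and consider a cell $C$ with $p := \mu(C) > 0$. Let $\bar f_C$ and $v_C$ be the mean and variance of $f(X)$ given $X \in C$. Both $\bar f_C^2$ and $v_C$ are at most $\|f\|_{\infty}^2$. Let $K \sim \mathrm{Binomial}(n,p)$ be the number of data points in $C$, and let $\hat f_C$ be the prediction on $C$.

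Given $K \geq 1$, the prediction is an average of $K$ independent labels with mean $\bar f_C$ and variance $v_C + \sigma^2$. Given $K = 0$, it is zero. Since $\EE[1/(K+1)] = (1 - (1-p)^{n+1})/((n+1)p)$,
\[
\EE[(\hat f_C - \bar f_C)^2] \leq \EE\left[\frac{\|f\|_{\infty}^2 + \sigma^2}{K \vee 1}\right] \leq \EE\left[\frac{2\|f\|_{\infty}^2 + 2\sigma^2}{K+1}\right] \leq \frac{2\|f\|_{\infty}^2 + 2\sigma^2}{np}.
\]
Next put $\rho(x) := \sup\{\|P_S(z-x)\| : z \in Z_x^{\lambda} \cap B^d\}$. For an independent copy $X'$ of $X$, \eqref{e:ridge} gives
\[
v_C = \tfrac12\EE[(f(X) - f(X'))^2 \mid X, X' \in C] \leq \tfrac12L^2\,\EE[\rho(X)^{2\beta} \mid X \in C].
\]
The risk given $X \in C$ equals $v_C + \EE[(\hat f_C - \bar f_C)^2]$. Multiplying by $p$, summing over the cells and averaging over the tessellation, we obtain
\begin{align}\label{e:risk}
\EE[(\hat f_n(X) - f(X))^2] \leq \frac{L^2}{2}\,\EE[\rho(X)^{2\beta}] + \frac{2\|f\|_{\infty}^2 + 2\sigma^2}{n}\,\EE[N].
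\end{align}
For each $x$ we have $\rho(x) \leq \mathrm{D}(P_SZ_x^{\lambda})$, and the right side has the law of $\mathrm{D}(P_SZ_0)/\lambda$ by Lemma \ref{l:poisson}. Lemma \ref{l:count} bounds $\EE[N]$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:oblique} and Corollary \ref{c:rates}}

\begin{proof}[Proof of Theorem \ref{t:oblique}]
We bound the two terms of \eqref{e:risk}. For $\phi_A$ we have $\EE\|P_{S^{\perp}}U_1\| = \|P_{S^{\perp}}A\|_{2,1}$. Also $V_k(P_S\Pi) \leq 1/k!$ by \eqref{e:wedge} and \eqref{e:zonoid}. Lemma \ref{l:count} thus gives the stated variance term.

For the bias, note that the Poisson hyperplanes are the sets $\{z : \langle a_i,z\rangle = t\}$, where for each $i$ the levels $t$ form a Poisson process of rate $\lambda$ on $\RR$. Fix $x \in B^d$. The distances $G_i^-$ and $G_i^+$ from $\langle a_i,x\rangle$ to the nearest such level below and above are exponential with rate $\lambda$. For all $z \in Z_x^{\lambda}$,
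\[
\|A^T(z-x)\| \leq R := \Big(\sum_{i=1}^m \big((G_i^-)^2 + (G_i^+)^2\big)\Big)^{1/2}, \qquad \text{and} \qquad \EE[R^2] = \frac{4m}{\lambda^2}.
\]
If also $z \in B^d$, then $v := z - x$ satisfies $\|v\| \leq \min\{2, R/\sigma_d(A)\}$. Transposing the matrix in the definition \eqref{e:tilt} of $\tau$ gives $\|P_Sv - ((P_SA)^+)^TA^Tv\| \leq \tau\|v\|$. Hence
\[
\rho(x) \leq \frac{R}{\sigma_s(P_SA)} + \tau\min\left\{2, \frac{R}{\sigma_d(A)}\right\}.
\]
By Minkowski's inequality, $\EE[\rho(x)^2]^{1/2} \leq 2b$, where $b$ is the expression in the first parenthesis of the theorem. Jensen's inequality then gives $\EE[\rho(x)^{2\beta}] \leq (2b)^{2\beta} \leq 4b^{2\beta}$, and we conclude by \eqref{e:risk}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rates}]
By \eqref{e:tilt}, the tilt of $A_n$ is at most $\ee_n/c$. We have $\ee_n \lesssim 1/\lambda_n$ in case (i) and $\ee_n \lesssim \sigma_d(A_n)$ in case (ii). In both cases $\lambda_n \to \infty$, so Theorem \ref{t:oblique} gives
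\[
\EE[(\hat f_n(X) - f(X))^2] \lesssim \frac{L^2}{\lambda_n^{2\beta}} + \frac{\lambda_n^s\,(1 \vee \lambda_n\ee_n)^{d-s}}{n}.
\]
In case (i), the last term has order $\lambda_n^s/n \asymp L^2\lambda_n^{-2\beta}$. In case (ii), $(\lambda_n\ee_n)^{d+2\beta} \asymp (\ee_n/r_n)^{s+2\beta} \gtrsim 1$, so it has order $\lambda_n^d\ee_n^{d-s}/n \asymp L^2\lambda_n^{-2\beta}$. Substituting $\lambda_n$ gives the two rates.
\end{proof}

\subsection{Proof of Proposition \ref{p:lower}}

\begin{proof}
By Lemma \ref{l:poisson} we may use $M$ independent Poisson line tessellations. With probability $e^{-2M\lambda\eta}$, none of them contains a line with normal $w$ that meets $B^2$. Condition on the data and on tessellations in this event. Then $\hat f_n(X)$ is a function of $\langle u,X\rangle$ alone, while
\[
f(X) = \cos\theta\,\langle u,X\rangle - \sin\theta\,\langle w,X\rangle.
\]
By the symmetry of the disk, $\langle w,X\rangle$ has mean zero given $\langle u,X\rangle$. The conditional risk is therefore at least $\sin^2\theta\;\EE[\langle w,X\rangle^2] = \frac14\sin^2\theta$.
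\end{proof}

\end{document}
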